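# Channel Coding for Gaussian Channels with Arbitrary Input Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian channel whose input sequence must lie in an arbitrary set, in any dimension, with or without feedback. Let $M^*(\epsilon)$ be the maximal code size. Our main theorem determines all second-order behaviors that such a channel can have: $\sqrt{2\log M^*(\epsilon)}$ is asymptotically a nondecreasing, $1$-Lipschitz function of $\Phi^{-1}(\epsilon)$, and every such function occurs. We also prove nonasymptotic bounds that involve only the Shannon capacity $C$. They give $\log M^*(\epsilon)=C+O(\sqrt C)$, and hence a strong converse, without any stationarity or memory assumption. Without feedback we find the best constants in this estimate. Further consequences are that the cutoff rate is always within 3 dB of capacity, that the infinite-bandwidth channel has the smallest reliability function for its capacity, and that the dispersion is bounded on both sides in terms of the capacity and its slope in the signal-to-noise ratio (SNR). The proofs use causal steering of the noise and reverse hypercontractivity.

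**Index Terms.** Channel coding, Gaussian channels, second-order coding rate, strong converse, feedback, input constraints.

## I. Introduction

Consider $N$ uses of the additive white Gaussian noise (AWGN) channel with SNR $s$ and a maximal power constraint. The largest number of messages that can be sent with average error probability $\epsilon$ satisfies [1], [2]

$$\log M^*(\epsilon)=Nc(s)+\sqrt{NV(s)}\,\Phi^{-1}(\epsilon)+o(\sqrt N),\tag{1}$$

where $c(s)=\frac12\log(1+s)$, $V(s)=\frac{s(s+2)}{2(1+s)^2}$, and $\Phi$ is the standard normal CDF. If the bandwidth is unlimited and the total energy is $2C$, the capacity is $C$ nats and [3]

$$\sqrt{2\log M^*(\epsilon)}=\sqrt{2C}+\Phi^{-1}(\epsilon)+o(1)\qquad(C\to\infty).\tag{2}$$

Mahmood and Wagner [4], [5] showed that the second-order term depends on the fine structure of the constraint. They determined it when finitely many moments of the codeword energy are constrained, with the aim of benchmarking practical modulation schemes.

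These models constrain a codeword only through its energy. A transmitter may also face a fixed constellation, a peak limit after filtering, a spectral mask or a shaping rule. The capacity-achieving input is then usually unknown, and the information density need not be a sum of independent terms. The general formula of Verdú and Han [6] still applies, but it does not say whether the strong converse holds or how far the best codes are from capacity.

Some general tools exist. Polyanskiy and Verdú [7] controlled the information density of power-constrained codes by concentration of measure. The closest result to ours is that of Liu, van Handel and Verdú [8], who used reverse hypercontractivity to strengthen Fano's inequality for any Gaussian codebook. Their bound is a converse, and its second-order term grows as the square root of the dimension. Guillén i Fàbregas, Land and Martinez [9] found the extremal exponents and dispersions at a given capacity among binary-input symmetric memoryless channels. Mourtada [10] estimated the Gaussian capacity of an arbitrary set within constant factors, and Milanian, Dytso and Cardone [11] developed the theory of Sibson's information in Gaussian noise.

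In this paper the constraint is an arbitrary set of input sequences. We show that (2) is extremal: no constraint, with or without feedback, makes the code size more sensitive to the error probability. This is the only restriction on second-order behavior. We also bound the error probability from both sides using only the capacity as a function of SNR. None of the bounds involves the dimension. The model includes the following cases:

- Constellation, peak, spectral, run-length and sliding-window constraints, in any combination.
- Gaussian noise with any nonsingular covariance, with or without feedback. Causal whitening only changes the constraint set.
- Intersymbol interference, or any other causally invertible distortion of the input.
- Continuous-time channels without feedback, since a finite codebook spans a finite-dimensional space.

Section II states the results and discusses them. Section III collects the tools. Section IV proves the converse results and Section V the achievability results. Section VI concludes, and the appendices contain the remaining proofs.

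## II. Formulation and Result Statement

Logarithms are natural. Fix integers $n,d\ge1$ and a nonempty set $K\subset(\mathbb R^d)^n$. The channel is used in $n$ rounds,

$$Y_k=\sqrt s\,X_k+Z_k,\qquad k=1,\dots,n,$$

where the $Z_k$ are independent $\mathcal N(0,I_d)$ vectors. The encoder learns $Y_k$ after round $k$. The case $n=1$ is the channel without feedback, with blocklength $d$.

**Definition 1.** A *strategy* $f$ is a sequence of Borel maps such that $(f_1,f_2(y_1),\dots,f_n(y^{n-1}))\in K$ for every $y^{n-1}$. Its output law is $P_f$. A code with $M$ messages consists of $M$ strategies and a decoder. Let $\epsilon(M,s)$ be the infimum of the average error probability over such codes, and let $M^*(\epsilon,s)=\sup\{M:\epsilon(M,s)\le\epsilon\}$.

Randomization does not reduce $\epsilon(M,s)$, since one can fix the best value of the randomness.

**Definition 2.** For $\alpha>0$, the *Rényi capacity* is

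$$C_\alpha(s)=\sup_F\ \min_Q D_\alpha(P_{FY^n}\,\|\,P_F\times Q),$$

where $F$ is a random strategy with finitely many values, $P_{FY^n}$ is the joint law of $F$ and the output, and $D_\alpha$ is the Rényi divergence. The *capacity* is $C(s)=C_1(s)$.

Thus $C(s)$ is the maximal mutual information of the whole block, or the maximal directed information when there is feedback. It is not normalized by a blocklength. For fixed $s$ we write

$$\Lambda(z)=\sqrt{2\log M^*(\Phi(z),s)}.$$

Our main result is the following.

**Theorem 1.**

(a) For every $B>0$ there is a constant $c_B$ with the following property. For all $n,d,K,s$ with $C(s)<\infty$ and all $-B\le z_1\le z_2\le B$,

$$0\le\Lambda(z_2)-\Lambda(z_1)\le z_2-z_1+c_B\sqrt{\frac{\log(2+\Lambda(z_2))}{1+\Lambda(z_2)}}.\tag{3}$$

(b) Let $g:\mathbb R\to\mathbb R$ be nondecreasing and $1$-Lipschitz. There are finite sets $K_a$, with $n=s=1$, for which $\Lambda(z)-a\to g(z)$ for every $z$ as $a\to\infty$.

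The next theorem locates $\Lambda$ relative to the capacity. Let $\zeta$ be standard normal with density $\varphi$, and put $\psi(z)=\mathbb E(z-\zeta)^+=z\Phi(z)+\varphi(z)$.

**Theorem 2.** Let $n=1$ and fix $z$. As $C=C(s)\to\infty$, uniformly in $d$, $K$ and $s$,

$$\sqrt{2C}+\min(z,0)-o(1)\le\Lambda(z)\le\sqrt{2C}+\psi(z)+o(1).\tag{4}$$

For every $z$, each bound is attained by some sequence of constraint sets.

The last two theorems have no remainder terms and allow feedback.

**Theorem 3.** The functions $\alpha\mapsto C_\alpha(s/\alpha)$ and $s\mapsto C(s)/s$ are nonincreasing. Hence

$$C_\alpha(s)\ge C(\alpha s)\ge\alpha C(s)\quad(\alpha\le1),\qquad C_\alpha(s)\le C(\alpha s)\le\alpha C(s)\quad(\alpha\ge1).\tag{5}$$

For every $M$,

$$\epsilon(M,s)\le\exp\Big\{-\tfrac{1-\alpha}{\alpha}\big(C(\alpha s)-\log M\big)\Big\},\qquad\tfrac12\le\alpha<1,\tag{6}$$

$$1-\epsilon(M,s)\le\exp\Big\{-\tfrac{\alpha-1}{\alpha}\big(\log M-C(\alpha s)\big)\Big\},\qquad\alpha>1.\tag{7}$$

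In particular, if $C=C(s)<\infty$, then

$$\left\lfloor e^{\left(\sqrt C-\sqrt{\log\frac1\epsilon}\right)^2}\right\rfloor\le M^*(\epsilon,s)\le e^{\left(\sqrt C+\sqrt{\log\frac1{1-\epsilon}}\right)^2},\tag{8}$$

where the lower bound requires $\log\frac1\epsilon\le C/4$.

**Theorem 4.** For $0<s_0<s$, $M\ge1$, $\delta\in(0,1)$ and $\kappa=\sqrt{2\log(1/\delta)}$,

$$\epsilon(M,s_0)\le\Phi\Big(\Phi^{-1}(\epsilon(M,s))+\big(\sqrt{s/s_0}-1\big)\big(\sqrt{2\log M}+2\kappa\big)\Big)+\delta.\tag{9}$$

### A. Discussion

By (8), $\log M^*(\epsilon,s)/C(s)\to1$ for every $\epsilon\in(0,1)$ whenever $C(s)\to\infty$. The coding theorem and the strong converse therefore hold for every sequence of channels in our model. For example, under an almost sure power constraint, (8) turns the Cover–Pombra converse [12] for colored noise with feedback into a strong converse.

Theorem 1 says that the possible limits of $\Lambda(z)-a$, as $a\to\infty$, are exactly the nondecreasing $1$-Lipschitz functions. The normal approximation (1) is the affine case, with slope $\sqrt{V/(2c)}$. So every dispersion satisfies $V\le2c$, with equality in (2).

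Taking $\alpha=\frac12$ in (5) shows that the cutoff rate $C_{1/2}(s)$ is at least the capacity at half the SNR. Theorem 4 limits how fast the error probability can fall as the SNR grows. We show in Section V-B that orthogonal signals attain this limit.

Now consider any sequence of channels indexed by $N$, with capacities $C_N(s)$. The next two corollaries are proved in Appendix C.

**Corollary 1.** Suppose that $C_N(s)/N\to c(s)\in(0,\infty)$ for all $s>0$. Let $\epsilon_N$ be the minimum error probability with $\lceil e^{NR}\rceil$ messages at SNR $s$. If $R>c(s)$, then

$$1-\epsilon_N\le e^{-N(\sqrt R-\sqrt{c(s)})^2+o(N)}.$$

If $0<R<c(s)$, then every limit point $E$ of $-\frac1N\log\epsilon_N$ satisfies

$$\sup_{1/2\le\alpha<1}\tfrac{1-\alpha}{\alpha}\big(c(\alpha s)-R\big)\le E\le R\big(\sqrt{s/s_0}-1\big)^2\tag{10}$$

for every $s_0<s$ with $c(s_0)<R$.

Write $c=c(s)$. Since $c(\alpha s)\ge\alpha c$, the left side of (10) is at least $c/2-R$ for $R\le c/4$, and at least $(\sqrt c-\sqrt R)^2$ for $R\ge c/4$. This is the reliability function of the infinite-bandwidth channel without feedback [13, Sec. 8.2]. That channel therefore has the smallest reliability function for its capacity at every rate. When $c(\cdot)$ is linear and $R\ge c/4$, the two sides of (10) meet after optimizing $s_0$.

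**Corollary 2.** Suppose that there are constants $c>0$, $V>0$ and $\mu$ such that, for all fixed $z$ and $\theta$,

$$\log M_N^*\big(\Phi(z),\,s(1+\theta/\sqrt N)\big)=Nc+\sqrt N\,(\theta\mu+z\sqrt V)+o(\sqrt N).$$

Then

$$2\mu^2/c\le V\le2\mu.\tag{11}$$

The hypothesis holds with $\mu=sc'(s)$ whenever an expansion of the form (1) holds locally uniformly in $s$, with $c$ differentiable and $V$ continuous. The capacity curve alone then determines the dispersion within a factor $c/\mu$. For the AWGN channel at $s=1$, the three terms of (11) are $0.361$, $0.375$ and $0.5$.

Our constraints hold surely, but the converse bounds also cover the multifaceted model of [5]. Let $n=1$, and suppose that a randomized code leaves $K$ with probability at most $\eta$. Replacing those codewords by a fixed element of $K$ shows that its error probability is at least $\epsilon(M,s)-\eta$. The upper-tail concentration condition of [5] gives $\eta\to0$ for a slightly enlarged power ball, which may be intersected with any further sure constraint.

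## III. Preliminaries to the Proof

**Lemma 1.** The quantity $\epsilon(M,s)$ is the infimum, and $C_\alpha(s)$ is the supremum, of the corresponding quantities over finite subsets of $K$.

*Proof:* See Appendix A. ∎

We use the following known results.

- **Capacity equals radius** [14, Thm. 1]. For all $\alpha>0$, $C_\alpha(s)=\inf_Q\sup_fD_\alpha(P_f\|Q)$.

- **The bounds of Gallager and Arimoto** [13, Thm. 5.6.1], [15]. Applied to the channel whose inputs are strategies, they give (6) and (7) with $C_\alpha(s)$ in place of $C(\alpha s)$.

- **Reverse hypercontractivity** [16]. Let $w_x^v$ be the density of $\mathcal N(x,vI_d)$. Let $0<\alpha<\beta$, $p=1-1/\alpha$, $p'=1-1/\beta$ and $Z'\sim\mathcal N(0,(\beta-\alpha)I_d)$. For positive $H$,

$$\|\mathbb E\,H(\cdot+Z')\|_{L^p(w_x^\alpha)}\ge\|H\|_{L^{p'}(w_x^\beta)},\tag{12}$$

  where the $L^0$ norm is the geometric mean. This is Borell's inequality with squared correlation $\alpha/\beta=(1-p')/(1-p)$.

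- **Girsanov's theorem** [17, Ch. 7]. Write $\|v\|^2=\int_0^n|v(t)|^2dt$. Call a progressively measurable path functional $v$ with $\|v\|$ bounded a *drift*. The equation $d\omega=v\,dt+dW$, with $W$ a Brownian motion, has a unique solution in law, which we call the *law with drift $v$*. Under it, the log-likelihood ratio against the law with drift $v'$ is $\ell_W(v-v')$, where

$$\ell_W(v):=\int_0^n\langle v,dW\rangle+\tfrac12\|v\|^2.$$

It is convenient to run each round over a unit interval of time.

**Definition 3.** Let $K$ be finite and $s=1$. An *admissible system* consists of a filtered probability space, a $d$-dimensional Brownian motion $W$ for that filtration, and random vectors $X_k$, measurable at time $k-1$, with $X^n\in K$. Put

$$X(t)=X_k\ \text{ on }(k-1,k],\qquad Y(t)=\int_0^tX+W(t),\qquad Y_k=Y(k)-Y(k-1).$$

With $Q$ the density of $Y^n$, the *information density* is

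$$\imath=\log\frac{\prod_kw^1_{X_k}(Y_k)}{Q(Y^n)}.$$

The next lemma combines random coding over strategies [18] with the likelihood ratio formula underlying [19].

**Lemma 2.** In an admissible system, $\mathbb E\,\imath\le C(1)$. For all $\tau>0$ and $M\ge1$, we have $\mathbb P(\imath\le-\tau)\le e^{-\tau}$ and

$$\epsilon(M,1)\le\mathbb P(\imath\le\log M+\tau)+e^{-\tau}.\tag{13}$$

There is also a bounded drift $q$, a functional of the path $Y$ alone, such that $\imath=\ell_W(X-q)$.

*Proof:* Sample $X_k$ from its conditional law given $(X^{k-1},Y^{k-1})$, using uniform variables drawn in advance. This defines a random strategy $F$ that reproduces the law of $(X^n,Y^n)$. Then $Q=\mathbb EP_F$ and $\imath=\log(dP_F/dQ)(Y^n)$. For every $Q'$ we have $\mathbb E\,\imath\le\mathbb ED(P_F\|Q')$, so $\mathbb E\,\imath\le C(1)$. The tail bound follows from $\mathbb Ee^{-\imath}\le1$, and (13) is Shannon's random coding bound (see [2]).

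For $t\in(k-1,k]$, let

$$L_x(t)=\mathbb P(X_k=x\mid Y^{k-1})\exp\Big(\langle x,Y(t)-Y(k-1)\rangle-\tfrac12(t-k+1)|x|^2\Big),\qquad q(t)=\frac{\sum_xxL_x(t)}{\sum_xL_x(t)}.$$

The sum $\sum_xL_x(k)$ equals $Q(Y_k\mid Y^{k-1})/w_0^1(Y_k)$. Applying Itô's formula to $\log\sum_xL_x$ on each interval gives

$$\log\frac{Q(Y^n)}{\prod_kw_0^1(Y_k)}=\int\langle q,dY\rangle-\tfrac12\|q\|^2.$$

Subtract this from $\int\langle X,dY\rangle-\frac12\|X\|^2$ and use $dY=X\,dt+dW$. ∎

We call $q$ the *predictor* and $e=X-q$ the *prediction error*. The next lemma says that a process and its log-likelihood ratio have comparable size.

**Lemma 3.** Let $v$ be progressively measurable with $\|v\|<\infty$. Let $\delta\in(0,1)$, $\kappa=\sqrt{2\log(1/\delta)}$, $b\ge0$ and $G>0$. Then

$$\mathbb P\big(\ell_W(v)\le b^2/2,\ \|v\|>b+2\kappa\big)\le\delta,\tag{14}$$

$$\mathbb P\big(\|v\|\le G,\ \ell_W(v)>G^2/2+\kappa G\big)\le\delta.\tag{15}$$

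*Proof:* For real $\theta$, put $S_\theta=\theta\int\langle v,dW\rangle-\theta^2\|v\|^2/2$. Since $\mathbb Ee^{S_\theta}\le1$, we have $\mathbb P(S_\theta\ge\kappa^2/2)\le\delta$.

On the event in (15), $\int\langle v,dW\rangle>\kappa G$, so $S_{\kappa/G}\ge\kappa^2/2$.

For (14), let $\sigma=b+2\kappa$ and $\theta=\kappa/\sigma$. Then $\sigma^2-b^2\ge2\kappa\sigma$, and on the event in question

$$S_{-\theta}\ge\tfrac\theta2\big((1-\theta)\|v\|^2-b^2\big)\ge\tfrac\theta2(\sigma^2-\kappa\sigma-b^2)\ge\kappa^2/2.\qquad∎$$

The last tool is a causal form of the Gaussian isoperimetric inequality. Its proof follows the stochastic calculus approach to that inequality in [20]–[22].

**Lemma 4.** Let $r>0$.

(a) Suppose that a Borel set $A$ of paths has Wiener measure at least $\Phi(x)$. For every $\eta>0$ there is a drift $u$ with $\|u\|\le r$ whose law gives $A$ probability at least $\Phi(x+r)-\eta$.

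(b) Let $W$ be a Brownian motion on a filtered space, let $m$ be measurable at time $0$, and let $v$ be progressively measurable with $\|v\|\le r$. For every measurable set $D$,

$$\mathbb P\big((m,W-\textstyle\int v)\in D\big)\le\Phi\big(\Phi^{-1}(\mathbb P((m,W)\in D))+r\big).$$

*Proof:* See Appendix B. ∎

## IV. Converse

The key step shows that any code can be made more reliable at a price that depends only on its size.

**Proposition 1.** Let $s=1$, $a=\sqrt{2\log M}$, $\delta\in(0,1)$ and $\kappa=\sqrt{2\log(1/\delta)}\le a/4$. Suppose that $\epsilon(M,1)<\epsilon<1-\delta$. For $r>0$ put

$$\Delta(r)=8\kappa\sqrt{r/a}+2\kappa^2/a,\qquad b=a-r-\Delta(r).$$

If $b>0$, then there is an admissible system, for a finite subset of $K$, such that

$$\mathbb P(\imath\le b^2/2)\le\Phi\big(\Phi^{-1}(\epsilon+\delta)-r\big)+4\delta.\tag{16}$$

For $n=1$, the law of $(X_1,Y_1)$ can be chosen independently of $r$.

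### A. Proof of Proposition 1

The encoder runs the given code on a simulated output $\tilde Y$, whose noise it steers toward correct decoding. The simulated output is strongly correlated with the true output $Y$, so it carries little more information than $Y$.

**Choice of messages and drifts.** By Lemma 1, take a code with finitely many input values and error probability below $\epsilon$. By Markov's inequality, $M_0\ge\delta M$ of its messages have error probability at most $\epsilon+\delta$. Keep only these messages, and let $f^m$ be their strategies.

Let $A_m$ be the set of noise paths whose increments lead to correct decoding of $m$. Lemma 4(a) gives a drift $u_m$ with $\|u_m\|\le r$ under which the complement of $A_m$ has probability at most

$$\epsilon':=\Phi\big(\Phi^{-1}(\epsilon+\delta)-r\big)+\delta.$$

**Construction.** Put

$$\sigma=b+2\kappa,\qquad G=\sqrt{r(2\sigma+r)},\qquad\rho=\frac{\sigma}{\sigma+r},\qquad\bar\rho=\sqrt{1-\rho^2}=\frac G{\sigma+r}.$$

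On the space of pairs $(Y,Y')$ of $d$-dimensional paths, define $\tilde Y=\rho Y+\bar\rho Y'$, with increments $\tilde Y_k$. For a message $m$, define

$$X_k=f^m_k(\tilde Y^{k-1}),\qquad\tilde W=\tilde Y-\textstyle\int X,\qquad u=u_m(\tilde W).$$

Let $P_m$ be the law of $(Y,Y')$ with drift

$$\Big(X,\ \frac{(1-\rho)X+u}{\bar\rho}\Big),$$

and let $(W,W')$ be its driving Brownian motion. Then

$$dY=X\,dt+dW,\qquad d\tilde W=u_m(\tilde W)\,dt+\rho\,dW+\bar\rho\,dW'.$$

Thus $\tilde W$ has the law with drift $u_m$. Let $D_m$ be the event that the original decoder maps $\tilde Y^n$ to $m$. These events are disjoint, and

$$P_m(D_m^c)\le\epsilon'.\tag{17}$$

With $m$ uniform, $(X,W)$ is an admissible system. For $n=1$, its input is uniform on the retained codewords, whatever the value of $r$.

**Analysis.** Let $q$ be the predictor of this system and $e=X-q$. Let $Q'$ be the law of $(Y,Y')$ with drift $(q,(1-\rho)q/\bar\rho)$. This law does not depend on $m$. By Girsanov's theorem and Lemma 2,

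$$\log\frac{dP_m}{dQ'}=\imath+\ell_{W'}(v),\qquad v=\frac{(1-\rho)e+u}{\bar\rho}.$$

Since the $D_m$ are disjoint,

$$\frac1{M_0}\sum_mP_m\Big(D_m\cap\Big\{\frac{dP_m}{dQ'}\le\delta M_0\Big\}\Big)\le\delta\sum_mQ'(D_m)\le\delta.\tag{18}$$

Exclude the events in (17) and (18), the event in (14) for $e$, and the event in (15) for $v$ and $W'$. Their total probability is at most $\epsilon'+3\delta$.

Suppose that $\imath\le b^2/2$ at a remaining outcome. Then $\|e\|\le\sigma$, and hence

$$\|v\|\le\frac{(1-\rho)\sigma+r}{\bar\rho}=\frac{r(2\sigma+r)}{G}=G.$$

It follows that

$$\frac{a^2}2-\kappa^2=\log(\delta^2M)\le\log(\delta M_0)<\imath+\ell_{W'}(v)\le\frac{b^2+G^2}{2}+\kappa G.\tag{19}$$

On the other hand, $b>0$ implies $r<a$ and $\Delta:=\Delta(r)<a$. Also $G^2\le r(2a+4\kappa)\le4ra$. Therefore

$$\begin{aligned}b^2+G^2+2\kappa G+2\kappa^2&=(a-\Delta)^2+4\kappa r+2\kappa G+2\kappa^2\\&\le a^2-a\Delta+8\kappa\sqrt{ra}+2\kappa^2=a^2,\end{aligned}$$

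which contradicts (19). This proves (16). ∎

### B. Proof of Theorem 1(a) and the Upper Bound in Theorem 2

Rescale $K$ so that $s=1$. Fano's inequality shows that $\Lambda$ is finite.

**Theorem 1(a).** The first inequality in (3) is immediate. Let $a=\Lambda(z_2)$. Bounded values of $a$ are covered by enlarging $c_B$, so assume that $a$ is large in terms of $B$. Apply Proposition 1 with $\delta=a^{-2}$, $\epsilon=\Phi(z_2)+\delta$ and

$$r=\Phi^{-1}(\Phi(z_2)+2\delta)-\Phi^{-1}(\Phi(z_1)-5\delta)=z_2-z_1+O(a^{-2}).$$

We obtain $\mathbb P(\imath\le b^2/2)\le\Phi(z_1)-\delta$. By (13) with $\tau=\log(1/\delta)$, the code size $\lfloor\delta e^{b^2/2}\rfloor$ is achievable with error probability $\Phi(z_1)$. Hence

$$\Lambda(z_1)\ge b-O\Big(\frac{\log a}{a}\Big)=a-(z_2-z_1)-O\Big(\sqrt{\frac{\log a}{a}}\Big),$$

with constants that depend only on $B$. ∎

**Upper bound in (4).** Let $n=1$ and $a=\Lambda(z)$. We may assume $a\ge\sqrt{2C}$, so that $a\to\infty$. Take $\delta=a^{-2}$ and $\epsilon=\Phi(z)+\delta$ in Proposition 1, and put

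$$z'=\Phi^{-1}(\Phi(z)+2\delta),\qquad r_0=z'+\kappa,\qquad\Delta_0=\Delta(r_0)=o(1).$$

One information density $\imath$ serves for all $r\le r_0$. With $J=\sqrt{2\imath^+}$, we get

$$\mathbb P(J<a-\Delta_0-r)\le\Phi(z'-r)+5\delta\qquad\text{for all }r>0.$$

For $r>r_0$ this follows from monotonicity and $\Phi(-\kappa)\le\delta$. Integrating over $0<r<a$ gives

$$\mathbb EJ\ge a-\Delta_0-\psi(z')-5a\delta=a-\psi(z)-o(1).$$

By Lemma 2, $\mathbb E\,\imath^-\le1$, and so $(\mathbb EJ)^2\le2\,\mathbb E\,\imath^+\le2C+2$. ∎

### C. Proof of (5), (7) and the Upper Bound in (8)

By Lemma 1, we may take $K$ finite. Without feedback, the next proposition follows from the concavity of mutual information in the SNR [23].

**Proposition 2.** For $\gamma>1$, $C(\gamma s)\le\gamma C(s)$.

*Proof:* Take $s=1$. Let $F$ be a random strategy with finitely many values, used at SNR $\gamma$. Realize its output as the increments of $(Y+\sqrt{\gamma-1}\,Y')/\sqrt\gamma$, where

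$$dY=X\,dt+dW,\qquad dY'=\sqrt{\gamma-1}\,X\,dt+dW',$$

and $W,W'$ are independent. Then $(X,W)$ is an admissible system. Let $q$ be its predictor, and let $Q'$ be the law of $(Y,Y')$ with drift $(q,\sqrt{\gamma-1}\,q)$. By Girsanov's theorem and Lemma 2,

$$I(F;Y,Y')\le\mathbb E\,D(P_{YY'\mid F}\|Q')=\tfrac\gamma2\,\mathbb E\|X-q\|^2=\gamma\,\mathbb E\,\imath\le\gamma C(1).$$

Data processing completes the proof. ∎

The next proof uses the smoothing idea of [8]. Here the smoothing changes the SNR, and no dimension-dependent factor arises.

**Proposition 3.** For $0<\alpha<\beta$, $C_\beta(s/\beta)\le C_\alpha(s/\alpha)$.

*Proof:* After rescaling, the two channels have the same inputs and noise variances $\alpha$ and $\beta$. Denote their output laws by $P_f^\alpha$ and $P_f^\beta$, and let $p,p',Z'$ be as in (12). Define $D_\alpha(w\|\nu)$ by the usual formula even when the density $\nu$ is not normalized. Hölder's inequality, or Jensen's inequality when $\alpha=1$, gives

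$$\|H\|_{L^p(w)}\le e^{D_\alpha(w\|\nu)}\int H\nu,\tag{20}$$

with equality for $H=(w/\nu)^\alpha$.

Fix $\eta>0$, and choose $Q$ with $\sup_fD_\alpha(P_f^\alpha\|Q)\le C_\alpha(s/\alpha)+\eta$. By discarding the singular part and mixing in a small Gaussian component, we may assume that $Q$ has a density bounded below by a multiple of the $\mathcal N(0,\alpha I)$ density. Let $Q_k(y_k\mid y^{k-1})$ be its conditional densities, and let $Q'=Q*\mathcal N(0,(\beta-\alpha)I)$.

For prefixes $x^k$ of elements of $K$, define $U_n=0$ and

$$U_{k-1}(x^{k-1},y^{k-1})=\max_{x_k}D_\alpha\Big(w_{x_k}^\alpha\,\Big\|\,Q_k(\cdot\mid y^{k-1})\,e^{-U_k(x^k,\,y^{k-1},\,\cdot)}\Big),\tag{21}$$

where $x_k$ ranges over the finitely many allowed continuations. If $x_k$ is instead prescribed by a strategy, this recursion computes the divergence of that strategy's output law from $Q$. Taking the strategy that always selects a maximizer shows that $U_0\le C_\alpha(s/\alpha)+\eta$.

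Fix a strategy $f$ and a function $H(\tilde y^n)$ bounded away from $0$ and $\infty$. Let $x_k=f_k(\tilde y^{k-1})$. Starting from $A_n=B_n=H$, define

$$A_{k-1}(\tilde y^{k-1})=\|A_k(\tilde y^{k-1},\cdot)\|_{L^{p'}(w^\beta_{x_k})},$$

$$B_{k-1}(\tilde y^{k-1};y^{k-1})=\int Q_k(y_k\mid y^{k-1})\,\mathbb E\,B_k(\tilde y^{k-1},y_k+Z';y^k)\,dy_k.$$

Then $A_0=\|H\|_{L^{p'}(P^\beta_f)}$ and $B_0=\int H\,dQ'$. We claim that

$$B_k(\tilde y^k;y^k)\ge e^{-U_k(x^k,y^k)}A_k(\tilde y^k)\qquad\text{for all }\tilde y^k,y^k.$$

This holds for $k=n$. Assume it holds for $k$, and note that $x^k$ does not depend on $\tilde y_k$. Then

$$\begin{aligned}B_{k-1}&\ge\int Q_k(y_k\mid y^{k-1})\,e^{-U_k(x^k,y^k)}\,\mathbb E\,A_k(\tilde y^{k-1},y_k+Z')\,dy_k\\&\ge e^{-U_{k-1}}\,\big\|\mathbb E\,A_k(\tilde y^{k-1},\cdot+Z')\big\|_{L^p(w^\alpha_{x_k})}\\&\ge e^{-U_{k-1}}A_{k-1}.\end{aligned}$$

The second inequality uses (20) and (21), and the third uses (12). This proves the claim.

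The case $k=0$ reads $\|H\|_{L^{p'}(P_f^\beta)}\le e^{U_0}\int H\,dQ'$. Let $H$ run through truncations of $(dP_f^\beta/dQ')^\beta$. The Gaussian lower bound on $Q'$ justifies dominated convergence. The equality case of (20), at order $\beta$, then gives $D_\beta(P_f^\beta\|Q')\le U_0$. Since $f$ and $\eta$ were arbitrary, the result follows. ∎

Propositions 2 and 3 give the monotonicity statements of Theorem 3, and hence (5). Arimoto's bound then gives (7). If $\log M>C>0$, use $C(\alpha s)\le\alpha C$ and $\alpha=\sqrt{\log M/C}$ in (7) to obtain

$$1-\epsilon(M,s)\le\exp\big\{-(\sqrt{\log M}-\sqrt C)^2\big\}.\tag{22}$$

For $C=0$, let $\alpha\to\infty$. This proves the upper bound in (8). ∎

### D. Proof of Theorem 4

We use a change of channel, as in sphere-packing arguments, but rescale only the unpredictable part of the input. Without feedback, the resulting bound is related to Nazarov's estimate of the Gaussian surface area of a polytope [24, Thm. 20].

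Take $K$ finite and $s_0=1$, and put $\gamma=\sqrt s$. Consider a code for SNR $s$ with strategies $f^m$ and error probability $\epsilon$. Given a path $Y$, define the following causal functionals, one round at a time:

$$X^m_k=f^m_k(\tilde Y^{k-1}),\qquad L_m(t)=\exp\Big(\int_0^t\langle X^m,dY\rangle-\tfrac12\int_0^t|X^m|^2\Big),$$

$$q(t)=\frac{\sum_mL_m(t)X^m(t)}{\sum_mL_m(t)},\qquad\tilde Y(t)=Y(t)+(\gamma-1)\int_0^tq.$$

The new encoder sends $X^m$ at SNR $1$, so that $dY=X^m\,dt+dW$. The new decoder applies the old decoder to the increments of $\tilde Y$.

Let $e=X^m-q$. Itô's formula gives

$$\ell_W(e)=\log\frac{L_m(n)}{\frac1M\sum_{m'}L_{m'}(n)}\le\log M.$$

By (14), $\|e\|\le\sigma:=\sqrt{2\log M}+2\kappa$ except with probability $\delta$. Moreover,

$$\tilde Y=\gamma\int X^m+W-(\gamma-1)\int e.$$

So the new code errs exactly when the old code errs with noise path $W-(\gamma-1)\int e$. Let $v$ be $(\gamma-1)e$, set to zero once the energy of $e$ reaches $\sigma^2$. Lemma 4(b) bounds the new error probability by

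$$\Phi\big(\Phi^{-1}(\epsilon)+(\gamma-1)\sigma\big)+\delta.$$

The new code uses the whole path $Y$. Within each round, this path is determined by $Y_k$ and the Brownian bridge of $W$. The bridges are independent of the message and of the increments of $W$, so they act as common randomness. Fixing their best value gives a code in the sense of Definition 1. Taking the infimum over the original codes proves (9). ∎

## V. Achievability

### A. Proof of (6) and the Lower Bounds in (4) and (8)

Gallager's bound and (5) give (6).

For the lower bound in (8), put $L=(\sqrt C-\sqrt{\log(1/\epsilon)})^2$, which lies in $[C/4,C)$. Apply (6) with $M=\lfloor e^L\rfloor$ and $\alpha=\sqrt{L/C}$, and use $C(\alpha s)\ge\alpha C$. The error probability is at most $\exp\{-(\sqrt C-\sqrt L)^2\}=\epsilon$. This completes the proof of Theorem 3.

For the lower bound in (4), let $n=s=1$. Choose a finite subset of $K$ with capacity $C_0\ge C-1$, and let $\pi$ achieve $C_0$. For an input $x$ in the support of $\pi$, the information density is

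$$\imath=-\log\sum_{x'}\pi(x')\exp\Big(\langle x'-x,Z\rangle-\tfrac12|x'-x|^2\Big).$$

This is a concave function of $Z$. Its mean is $C_0$, by the Kuhn–Tucker conditions for capacity.

The median of a convex function of a Gaussian vector is at most its mean [25]. Hence $\mathbb P(\imath\ge C_0)\ge\frac12$. By (13) with $\tau=\log C$, the code size $\lfloor e^{C-2}/C\rfloor$ is achievable with error probability $\frac12+\frac1C$. Therefore

$$\Lambda(z_0)\ge\sqrt{2C}-o(1),\qquad z_0=\Phi^{-1}\big(\tfrac12+\tfrac1C\big)=o(1).$$

The claim follows from monotonicity when $z\ge z_0$, and from Theorem 1(a) when $z<z_0$. ∎

### B. Proof of Theorem 1(b) and of Sharpness

Let $n=s=1$, and let $\mathcal O(A,B)$ be a set of $\lceil e^{A^2/2}\rceil$ orthogonal vectors of norm $B$.

**Lemma 5.** Let $K$ be a union of at most $a$ sets $\mathcal O(A_j,B_j)$ with $A_j,B_j\ge a/2$. For fixed $z$, as $a\to\infty$,

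$$\Lambda(z)=\max_j\min(A_j,B_j+z)+o(1).$$

*Proof:* Fix $j$, and put $T=\min(A_j,B_j+z)-a^{-1/2}$. Use $\lfloor e^{T^2/2}\rfloor$ vectors of $\mathcal O(A_j,B_j)$. Decode to the unique codeword $x$ with $\langle x,Y\rangle/B_j>T$, if there is one. For large $a$, the error probability is at most

$$\Phi(T-B_j)+e^{T^2/2}\Phi(-T)\le\Phi(z-a^{-1/2})+1/T\le\Phi(z).$$

This proves the lower bound.

Conversely, take a code with $M$ messages and error probability at most $\Phi(z)+1/a$. At least $M/a$ messages are decoded correctly with probability at least $p=\Phi(-z)-2/a$. At least $M/a^2$ of these have their codewords in a single set $\mathcal O(A_j,B_j)$.

At most $1/p$ of these messages can share a codeword. By the Neyman–Pearson lemma, each of their disjoint decoding regions has standard Gaussian measure at least $\Phi(\Phi^{-1}(p)-B_j)$. Thus

$$\frac M{a^2}\le\min\left\{\frac{\lceil e^{A_j^2/2}\rceil}{p},\ \frac1{\Phi(\Phi^{-1}(p)-B_j)}\right\}.$$

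Since $\Phi(-x)\ge e^{-x^2/2}/(4x)$ for $x\ge2$, this gives $\sqrt{2\log M}\le\min(A_j,B_j+z)+o(1)$. ∎

**Theorem 1(b).** Put $J=\lfloor a^{1/4}\rfloor$. Let $K_a$ be the union of the sets

$$\mathcal O\big(a+g(w),\ a+g(w)-w\big),\qquad w\in J^{-1}\mathbb Z\cap[-J,J].$$

By Lemma 5,

$$\Lambda(z)-a=\max_w\min\{g(w),\,g(w)+z-w\}+o(1).$$

Each term of the maximum is at most $g(z)$. This follows from monotonicity when $w\le z$, and from the Lipschitz property when $w>z$. The grid point nearest to $z$ gives at least $g(z)-2/J$. ∎

**Sharpness in Theorem 2.** In each example below, $C\to\infty$ by Lemma 5 and (8).

For the upper bound, take $K=\mathcal O(a,B)$ with $B=a-z$. Then $\Lambda(z)=a+o(1)$. Let $Q$ be the equal mixture of $\mathcal N(0,I)$ and the output law of the uniform input. Bounding $Q$ below by each of its two components gives

$$C\le\max_{x\in K}D(w_x^1\|Q)\le\mathbb E\min\Big\{\frac{a^2}2,\ \frac{B^2}2+B\zeta\Big\}+O(1)=\frac{a^2}2-a\psi(z)+O(1).$$

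Hence $\sqrt{2C}+\psi(z)\le\Lambda(z)+o(1)$.

For the lower bound with $z\le0$, take $K=\mathcal O(2a,a)$. Then $\Lambda(z')=a+z'+o(1)$ for every $z'$. The upper bound in (4) gives $\sqrt{2C}\ge a+z'-\psi(z')-o(1)$. Since $z'-\psi(z')\to0$ as $z'\to\infty$, we get $\Lambda(z)\le\sqrt{2C}+z+o(1)$.

For the lower bound with $z\ge0$, take $K=\mathcal O(a,2a)$. Then $\Lambda(z')=a+o(1)$ for every $z'$. Since $\psi(z')\to0$ as $z'\to-\infty$, the same argument gives $\Lambda(z)\le\sqrt{2C}+o(1)$. ∎

**Sharpness in Theorem 4.** Take $K=\mathcal O(2a,a)$ and $M=\lceil e^{a^2/2}\rceil$. Lemma 5, applied to the rescaled set, gives $\epsilon(M,(1+x/a)^2)\to\Phi(-x)$ for each fixed $x$. For any two such SNRs and $\delta=1/a$, the two sides of (9) have the same limit. ∎

## VI. Concluding Remarks

We determined the second-order behaviors that a Gaussian channel can have under a sure input constraint, with or without feedback. We also gave bounds on its error probability that require only its capacity curve. Orthogonal signaling is extremal in two ways. It has the largest dispersion for its capacity, and its error probability falls fastest with the SNR for its code size.

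Some questions remain open. We proved the sharp constants in (4) only without feedback. With feedback, (8) gives the same order but we do not know the best constants, and timid/bold coding [26] suggests that they may differ. We have not optimized the remainder in (3). It would also be useful to have dimension-free bounds of this kind for non-Gaussian noise.

## Appendix A: Proof of Lemma 1

For a fixed decoder or a fixed finite prior, the error probability and the information in Definition 2 are continuous in the output laws under total variation. It therefore suffices to show the following: for every strategy $f$ and every $\eta>0$, some strategy with finitely many input values has output law within $\eta$ of $P_f$.

We use induction on $n$. The case $n=1$ is trivial. For $n>1$, each $y_1$ determines a continuation of $f$, which is a strategy for the set $\{x_2^n:(f_1,x_2^n)\in K\}$. The output density of this continuation is a Borel function of $y_1$ with values in the separable space $L^1$.

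Hence there is a finite Borel partition of $\mathbb R^d$, with a representative point in each cell, such that using the representative's continuation changes the output law by at most $\eta/2$. Apply the induction hypothesis with accuracy $\eta/2$ to each of these finitely many continuations. ∎

## Appendix B: Proof of Lemma 4

We use the following observation. Let $h$ be progressively measurable with $\|h\|\le r$, and let $\zeta$ be an independent standard normal variable. Then

$$\int\langle h,dW\rangle+\sqrt{r^2-\|h\|^2}\,\zeta\ \sim\ \mathcal N(0,r^2).\tag{23}$$

Indeed, its characteristic function at $\theta$ is $e^{-\theta^2r^2/2}$ times the mean of the exponential martingale $\exp(i\theta\int\langle h,dW\rangle+\theta^2\|h\|^2/2)$, and this mean is $1$.

**Part (a).** Let $\omega$ be the coordinate process under Wiener measure. For $T>0$, put $\xi_n=T$ on $A$ and $\xi_n=-T$ off $A$. Define $\xi_t\in[-T,T]$ by

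$$\Phi(\xi_t)=\mathbb E[\Phi(\xi_n)\mid\mathcal F_t].$$

By martingale representation, $d\Phi(\xi_t)=\varphi(\xi_t)\langle v,d\omega\rangle$ for some $v$ with $\|v\|<\infty$ almost surely. Itô's formula gives

$$d\xi=\langle v,d\omega\rangle+\tfrac12\xi|v|^2dt.$$

Put $\lambda_t=\exp(-\frac12\int_0^t|v|^2)>0$ and $h=\lambda v$. Then

$$d(\lambda\xi)=\langle h,d\omega\rangle,\qquad\|h\|^2=1-\lambda_n^2.$$

Take $u=rh$, modified on a null set so that $\|u\|\le r$ on every path. Under the law with drift $u$, we have $d\omega=rh\,dt+dW$. Therefore

$$\lambda_n(\xi_n+r\lambda_n+\zeta)=\xi_0+r+\int\langle h,dW\rangle+\lambda_n\zeta.$$

By (23), the right side is positive with probability $\Phi(\xi_0+r)$. Off $A$, the left side is positive only if $\zeta>T-r$. So the probability of $A$ is at least

$$\Phi(\xi_0+r)-\Phi(r-T).$$

As $T\to\infty$, $\Phi(\xi_0)$ tends to the Wiener measure of $A$. A large $T$ gives the claim.

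**Part (b).** Define $\mathbb P^\circ$ by $d\mathbb P^\circ/d\mathbb P=\exp(\int\langle v,dW\rangle-\|v\|^2/2)$. Under $\mathbb P^\circ$, the process $W^\circ=W-\int v$ is a Brownian motion, and $(m,W^\circ)$ has the law that $(m,W)$ has under $\mathbb P$. Let

$$S=\int\langle v,dW^\circ\rangle+\sqrt{r^2-\|v\|^2}\,\zeta.$$

By (23), $S\sim\mathcal N(0,r^2)$ under $\mathbb P^\circ$. Integrating out $\zeta$ shows that, for $D'=\{(m,W^\circ)\in D\}$,

$$\mathbb P(D')=\mathbb E^\circ\big[\mathbf 1_{D'}\,e^{-S-r^2/2}\big].$$

Among events of given $\mathbb P^\circ$-probability, the right side is largest for a lower level set of $S$. There it equals $\Phi(\Phi^{-1}(\mathbb P^\circ(D'))+r)$. ∎

## Appendix C: Proofs of the Corollaries

**Corollary 1.** The first statement follows from (22), and the lower bound in (10) follows from (6).

If $c(s_0)<R$, then (22) shows that the error probability at SNR $s_0$ tends to $1$. Applying (9) with $\delta=\frac14$ gives, for large $N$,

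$$\epsilon_N\ge\Phi\Big(-\big(\sqrt{s/s_0}-1\big)\big(\sqrt{2NR}+O(1)\big)\Big).$$

This yields the upper bound in (10). ∎

**Corollary 2.** Let $M=\lfloor\exp(Nc+\xi\sqrt N)\rfloor$. Since $\epsilon(M,s)$ is nondecreasing in $M$, the hypothesis implies

$$\epsilon\big(M,s(1+\theta/\sqrt N)\big)\to\Phi\big((\xi-\theta\mu)/\sqrt V\big).\tag{24}$$

The lower bound in (8), with $\epsilon=\frac12$, gives

$$C_N\big(s(1+\theta/\sqrt N)\big)\le Nc+\sqrt N(\theta\mu+b)+o(\sqrt N),\qquad b=2\sqrt{c\log2}.$$

For $\theta>0$, apply (7) with $\alpha=1+\theta/\sqrt N$ and let $N\to\infty$. We obtain

$$\Phi(-\xi/\sqrt V)\le\exp\{-\theta(\xi-\theta\mu-b)\}.$$

Take $\theta=\xi/V$ and let $\xi\to\infty$. Comparing the coefficients of $\xi^2$ in the exponents gives $V\le2\mu$. In particular, $\mu>0$.

Finally, apply (9) with $\xi=0$, $s_0=s(1-1/\sqrt N)$ and $\delta=1/N$. By (24), its left side tends to $\Phi(\mu/\sqrt V)$ and its right side tends to $\Phi(\sqrt{c/2})$. Hence $V\ge2\mu^2/c$. ∎
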